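\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quotient minimal log discrepancies]{A short proof of the ACC for quotient minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the minimal log discrepancies of $n$-dimensional quotient singularities satisfy the ascending chain condition and accumulate only to values coming from smaller dimensions. The proof consists of a formula in terms of eigenvalues and one Dirichlet approximation. We also obtain the ACC for toric quotient singularities on the interval $(0,\frac12]$ in every dimension.
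\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shokurov conjectured that minimal log discrepancies in a fixed dimension satisfy the ascending chain condition (ACC). This is one of the two ingredients in his approach to the termination of flips~\cite{Sho04}. The toric case is due to Borisov and Ambro~\cite{Bor97,Amb06}. For quotient singularities, and more generally for finite quotients of toric singularities, Moraga proved the ACC on an interval $(0,\epsilon_n)$ that shrinks with the dimension $n$~\cite{Mor20}. His proof goes through a Jordan property for automorphisms of toric varieties and uses the minimal model program. Nakamura and Shibata then removed the restriction to $(0,\epsilon_n)$ for quotient singularities, by reducing to cyclic groups and invoking the toric case~\cite{NS22a}.

In this article, we give a direct proof that assumes none of these results. A finite subgroup $G\leqslant{\rm GL}_n(\kk)$ determines a pair $(X,B)$, where $X=\mathbb{A}^n/G$ and $B$ is the branch divisor with its standard coefficients. Let $\mathcal{Q}_n$ be the set of minimal log discrepancies of these pairs at the image of the origin. We set $\mathcal{Q}_0=\{0\}$, so that $0$ counts as the minimal log discrepancy of a point.

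\begin{introthm}\label{thm:main}
For every $n\geq 1$, the set $\mathcal{Q}_n$ satisfies the ACC, and its set of accumulation points is $\mathcal{Q}_0\cup\dots\cup\mathcal{Q}_{n-1}$.

In particular, the minimal log discrepancies of $n$-dimensional quotient singularities satisfy the ACC. Each of their accumulation points is the minimal log discrepancy of a quotient singularity of dimension less than $n$, equipped with a boundary whose coefficients are standard.
\end{introthm}

This contains \cite[Theorem 1]{Mor20}, for any choice of $\epsilon_n$. The proof has two steps. Proposition~\ref{prop:age} shows that the minimal log discrepancy is the least coordinate sum of a positive vector recording the eigenvalues of an element of $G$. Proposition~\ref{prop:limit} controls the limits of these vectors. Besides textbook facts on log discrepancies, we only use the inertia group of a discrete valuation and Dirichlet's approximation theorem.

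Both steps build on earlier ideas. For groups without reflections, the formula of Proposition~\ref{prop:age} is due to Nakamura and Shibata~\cite[\S 2]{NS22b}. They deduce it from the toric formula and their reduction to cyclic groups. That reduction is proved once with arc spaces, and once with a resolution and the cyclic group that fixes a divisor pointwise~\cite[Corollary 4.12 and Remark 4.13]{NS22a}. We use the same cyclic group, in the manner of Ito and Reid~\cite{IR96} and of the Reid--Tai criterion. We read the formula off the valuation, so no resolution is needed.

The main simplification is in the second step, which replaces the toric ACC. Ambro's proof of that theorem rests on Lawrence's finiteness theorem for closed subgroups of a torus~\cite{Law91}. Borisov's proof is elementary, and the idea of comparing a minimizing vector with its multiples by $1+q$ and $1-q$ is his~\cite[Theorem 2.1]{Bor97}. He works in the unit cube, with a slightly different invariant. He gives separate arguments for interior limits, for the rationality of the limit value, for the direction of convergence, and for coordinates equal to $1$. He finds the lower-dimensional singularity by descending repeatedly to smaller faces. The local linearity of closed subgroups, which we also use, appears in this context in~\cite[\S 3]{Amb06}. Our observation is that, in the open orthant, a single rational approximation $p/q$ of the limit does all of this work. It gives the direction of convergence, it forces the dimension to drop, and it is itself the weight vector of the lower-dimensional singularity. There is no induction and no finiteness theorem.

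The statement of~\cite{Mor20} on toric quotient singularities follows from Theorem~\ref{thm:main} by one more reduction. The resulting interval does not depend on the dimension.

\begin{introthm}\label{thm:toric}
Let $x\in(X,B)$ be an $n$-dimensional toric quotient pair such that $\mld_x(X,B)\leq\frac12$. Then $\mld_x(X,B)\in\mathcal{Q}_1\cup\dots\cup\mathcal{Q}_n$. Hence these numbers satisfy the ACC, and their accumulation points lie in $\mathcal{Q}_0\cup\dots\cup\mathcal{Q}_{n-1}$.
\end{introthm}

Toric quotient pairs are introduced in Definition~\ref{def:quotient}. Theorem~\ref{thm:toric} is proved in Section~\ref{sec:toric}, which plays no role in the proof of Theorem~\ref{thm:main}. The Jordan property and the covers of bounded degree in~\cite[Theorems 2 and 3]{Mor20} are bypassed, and we do not reprove them.

\section{Preliminaries}

This section fixes notation and collects the standard facts that we need. The ground field $\kk$ is algebraically closed of characteristic zero. We fix an isomorphism $\ee$ from $\qq/\zz$ onto the group of roots of unity of $\kk$. Over the complex numbers, one may take $\ee(t)=\exp(2\pi i t)$.

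\subsection{Log quotients}

We write $a_E(X,B)$ for the log discrepancy of a pair $(X,B)$ at a prime divisor $E$ over $X$. For a closed point $x$, the number $\mld_x(X,B)$ is the infimum of $a_E(X,B)$ over the divisors $E$ with center $x$. It depends only on the formal germ of the pair at $x$. A \emph{quotient singularity} is a germ formally isomorphic to $0\in\mathbb{A}^n/G$, with $G\leqslant{\rm GL}_n(\kk)$ finite. By the Chevalley--Shephard--Todd theorem, $G$ can be chosen without reflections~\cite[3.18]{Kol13}.

\begin{definition}\label{def:quotient}
Let $Z$ be a $\qq$-Gorenstein affine toric variety with a torus fixed point $z$, for instance $0\in\mathbb{A}^n$. Let $G$ be a finite group of automorphisms of $Z$ fixing $z$. It need not preserve the torus. Let $\pi\colon Z\to X=Z/G$ be the quotient map and put $x=\pi(z)$. Put $B=\sum_D(1-1/r_D)D$, where $r_D$ is the ramification index over the prime divisor $D\subset X$, so that $K_Z=\pi^*(K_X+B)$. We call $x\in(X,B)$ the \emph{log quotient} of $Z$ by $G$. Pairs of this form are \emph{toric quotient pairs}.
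\end{definition}

Let $F$ be a prime divisor over $Z$ with center $z$. The restriction of $\ord_F$ to $\kk(X)$ is $r_F\ord_E$, where $r_F$ is a positive integer and $E$ is a prime divisor over $X$ with center $x$. Every such $E$ arises in this way. Take a normal model $Y$ of $X$ containing $E$, and let $\pi'\colon Y'\to Y$ be its normalization in $\kk(Z)$. At the generic point of $F$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:rh}
K_{Y'}+F=\pi'^*(K_Y+E),\qquad \pi'^*E=r_FF.
\end{equation}
Subtracting the pull-back of $K_X+B$, we get $a_F(Z)=r_F\,a_E(X,B)$. Therefore
\begin{equation}\label{eq:mld}
\mld_x(X,B)=\min_F\frac{a_F(Z)}{r_F}.
\end{equation}
The minimum exists because these ratios are positive and have bounded denominators. If $c>0$ and $c\ord_F$ is integer valued on $\kk(X)^*$, then $cr_F\geq1$. Thus
\begin{equation}\label{eq:upper}
c\ord_F(\kk(X)^*)\subset\zz\quad\Longrightarrow\quad\mld_x(X,B)\leq c\,a_F(Z).
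\end{equation}

\subsection{Inertia and logarithmic forms}

Let $t$ be a uniformizer at $F$. The \emph{inertia group} $I_F\leqslant G$ consists of the elements that preserve $\ord_F$ and act trivially on the residue field $\kk(F)$. In characteristic zero, the map $g\mapsto(g^*t/t)|_F$ identifies $I_F$ with the group of $r_F$-th roots of unity~\cite[I.7 and IV.2]{Ser79}. Every nonzero rational function is a power of $t$ times a unit at $F$. Hence $I_F$ has a generator $g$ such that
\begin{equation}\label{eq:inertia}
(g^*f/f)|_F=\ee\big(\ord_F(f)/r_F\big)\qquad\text{for all }f\in\kk(Z)^*.
\end{equation}
For the same reason, $\dlog f:=df/f$ is the sum of $\ord_F(f)\dlog t$ and a form regular at $F$. Since $\dlog t\wedge\dlog t=0$, for $n=\dim Z$ and any $f_1,\dots,f_n\in\kk(Z)^*$ we have
\begin{equation}\label{eq:pole}
1+\ord_F(\dlog f_1\wedge\dots\wedge\dlog f_n)\geq0.
\end{equation}

\subsection{Closed subgroups of $\rr^d$}

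The next lemma is classical. We include its proof.

\begin{lemma}\label{lem:group}
Let $v\in\rr^d$, and let $H$ be the closure of $\{mv+p\mid m\in\zz_{>0},\ p\in\zz^d\}$. Then $H$ is a group containing $\zz^d$. Moreover, there are arbitrarily small vectors $\eta=qv-p$, possibly zero, with $q\in\zz_{>0}$, $p\in\zz^d$, and $\rr\eta\subset H$.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there are integers $q_j\to\infty$ and vectors $p_j\in\zz^d$ such that $\eta_j:=q_jv-p_j\to0$. Any $h\in\zz v+\zz^d$ is the limit of $h+\eta_j$, so it lies in $H$. Thus $H$ is the closure of the group $\zz v+\zz^d$.

Let $L$ be the largest linear subspace contained in $H$. We claim that $\eta_j\in L$ for $j\gg0$. The orthogonal projection $\xi_j$ of $\eta_j$ to $L^\perp$ lies in $H$ and tends to $0$. If the claim fails, then $\xi_j/\|\xi_j\|$ converges along a subsequence to a unit vector $y\in L^\perp$. For each $t\in\rr$, we get $ty=\lim\lfloor t/\|\xi_j\|\rfloor\xi_j\in H$. So $y\in L$, which is absurd.
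\end{proof}

\section{Limits of minimal vectors}

In this section, we prove the statement that replaces the toric ACC. For $v\in\rr^n$, let $s(v)$ be the sum of its coordinates. We call $v$ \emph{positive} if all its coordinates are strictly positive.

\begin{definition}
A positive vector $v\in\rr^n$ is \emph{minimal} if $s(w)\geq s(v)$ for every positive $w\in\zz v+\zz^n$. The empty vector is minimal, with sum $0$.
\end{definition}

Minimal vectors lie in $(0,1]^n$, since a coordinate larger than $1$ could be lowered by $1$.

\begin{proposition}\label{prop:limit}
Let $v_k\in\rr^n$ be minimal vectors converging to $(v,0)$, where $v\in\rr^d$ is positive and $0\leq d\leq n$. Then:
\begin{enumerate}
\item $s(v_k)\geq s(v)$ for $k\gg0$,
\item if $d=n$, then $s(v_k)=s(v)$ for $k\gg0$, and
\item $s(v)=s(u)$ for some minimal vector $u\in\qq^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $d\geq 1$. Suppose that $mv+p$ is positive, where $m\in\zz_{>0}$ and $p\in\zz^d$. Then $mv_k+(p,0)$ is positive for $k\gg0$. This holds for its first $d$ coordinates by continuity, and for the others because $m>0$. As $v_k$ is minimal,
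\begin{equation}\label{eq:test}
m\,s(v_k)+s(p)\geq s(v_k)\qquad\text{for }k\gg0.
\end{equation}
If $d=n$, the same argument gives~\eqref{eq:test} for any $m\in\zz$ such that $mv+p$ is positive. Let $H$ be the group of Lemma~\ref{lem:group}. Letting $k\to\infty$ in~\eqref{eq:test} and passing to the closure, we obtain
\begin{equation}\label{eq:H}
s(h)\geq s(v)\qquad\text{for every positive }h\in H.
\end{equation}

By Lemma~\ref{lem:group}, we can choose $\eta=qv-p$ such that $\rr\eta\subset H$ and both $v+\eta$ and $v-\eta$ are positive. Applied to these two vectors, \eqref{eq:H} gives $s(\eta)=0$. That is, $s(p)=q\,s(v)$.

For the vector $v+\eta=(1+q)v-p$, inequality~\eqref{eq:test} now reads $q\,s(v_k)\geq q\,s(v)$. This is (1). If $d=n$, the vector $v-\eta=(1-q)v+p$ gives the opposite inequality. This is (2). Finally, $u:=p/q=v-\eta/q$ is a positive rational vector in $H$ with $s(u)=s(v)$. Since $\zz u+\zz^d\subset H$, it is minimal by~\eqref{eq:H}. This is (3).
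\end{proof}

\section{Quotient minimal log discrepancies}

We now express quotient minimal log discrepancies through minimal vectors and deduce Theorem~\ref{thm:main}. For a finite group $G\leqslant{\rm GL}_n(\kk)$, let $V(G)$ be the set of positive vectors $v\in\qq^n$ with the following property: there exist $g\in G$ and linear coordinates $x_1,\dots,x_n$ such that $g^*x_i=\ee(v_i)x_i$ for all $i$.

\begin{proposition}\label{prop:age}
If $x\in(X,B)$ is the log quotient of $\mathbb{A}^n$ by $G$, then
\[
\mld_x(X,B)=\min\{s(v)\mid v\in V(G)\}.
\]
Consequently, $\mathcal{Q}_n=\{s(v)\mid v\in\qq^n\text{ is minimal}\}$.
\end{proposition}

\begin{proof}
Let $v\in V(G)$, with $g$ and $x_1,\dots,x_n$ as above. Write $v=cw$, where $c>0$ and $w\in\zz^n$ is primitive. The exceptional divisor $F$ of the blow-up with weights $w$ has log discrepancy $s(w)$. A polynomial invariant under $g$ involves only monomials $x^\alpha$ with $\langle\alpha,v\rangle\in\zz$. So $c\ord_F$ is integer valued on $\kk(X)^*$, and~\eqref{eq:upper} gives $\mld_x(X,B)\leq s(v)$.

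Conversely, let $F$ attain the minimum in~\eqref{eq:mld}, and let $g$ be as in~\eqref{eq:inertia}. Choose linear coordinates $x_1,\dots,x_n$ that diagonalize $g$, and put $w_i=\ord_F(x_i)>0$. By~\eqref{eq:inertia}, the eigenvalue of $g^*$ on $x_i$ is $\ee(w_i/r_F)$. Hence $w/r_F\in V(G)$. By~\eqref{eq:pole},
\[
a_F(\mathbb{A}^n)=1+\ord_F(x_1\cdots x_n\,\dlog x_1\wedge\dots\wedge\dlog x_n)\geq s(w).
\]
Thus $\mld_x(X,B)\geq s(w/r_F)$, and the formula follows.

If $v\in V(G)$ comes from $g$, then any positive vector $mv+p$ with $m\in\zz$ and $p\in\zz^n$ comes from $g^m$. So a vector attaining the minimum in the formula is minimal. In the other direction, let $v\in\qq^n$ be minimal, and let $G$ be generated by $x_i\mapsto\ee(v_i)x_i$. Up to the order of the coordinates, the elements of $V(G)$ are the positive vectors of $\zz v+\zz^n$. Hence $\mld_x(X,B)=s(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
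Let $(a_k)$ be a sequence of distinct elements of $\mathcal{Q}_n$. By Proposition~\ref{prop:age}, we can write $a_k=s(v_k)$ with $v_k\in(0,1]^n$ minimal. After passing to a subsequence and permuting the coordinates, $v_k$ converges to $(v,0)$ with $v\in\rr^d$ positive. In particular, $a_k\to s(v)$.

We apply Proposition~\ref{prop:limit}. By (1), the sequence $(a_k)$ is not increasing, which proves the ACC. By (2), we have $d<n$. By (3) and Proposition~\ref{prop:age}, we have $s(v)\in\mathcal{Q}_d$. So every accumulation point lies in $\mathcal{Q}_0\cup\dots\cup\mathcal{Q}_{n-1}$.

Conversely, let $u\in\qq^d$ be minimal, with $d<n$. For each integer $k\geq1$, the vector $(u,\frac1k,\dots,\frac1k)\in\qq^n$ is minimal, with sum $s(u)+(n-d)/k$. So $s(u)$ is an accumulation point of $\mathcal{Q}_n$.

Finally, a quotient singularity can be presented by a group without reflections. For such a group $B=0$, so the minimal log discrepancy of the singularity lies in $\mathcal{Q}_n$.
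\end{proof}

\section{Toric quotient minimal log discrepancies}\label{sec:toric}

This last section is devoted to Theorem~\ref{thm:toric}. We follow the notation of~\cite{CLS11}. Write $Z={\rm Spec}\,\kk[\sigma^\vee\cap M]$, where $\sigma\subset N_\rr$ is a pointed cone of full dimension $n$. Since $Z$ is $\qq$-Gorenstein, some $\psi\in M_\qq$ takes the value $1$ on the primitive generator of each ray of $\sigma$. We call an automorphism of $Z$ \emph{monomial} if it sends each character $\chi^m$ to a scalar multiple of a character.

We use two facts on the Cox ring $R$ of $Z$. First, $R=\kk[x_1,\dots,x_h]$ is a polynomial ring, graded by ${\rm Cl}(Z)$, with homogeneous variables. Its degree zero part is $R_0=\kk[Z]$, and the monomials in $R_0$ are the $\chi^m$ with $m\in\sigma^\vee\cap M$~\cite{Cox95}. Second, every automorphism of $R_0$ extends to an automorphism of $R$ that permutes the graded pieces through an automorphism of ${\rm Cl}(Z)$. The extensions of the identity form the quasi-torus $T={\rm Hom}({\rm Cl}(Z),\kk^*)$~\cite[Theorem 5.1]{AG10}. The idea of linearizing the action on the Cox ring comes from~\cite{Mor20}. We only need it for one automorphism.

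\begin{lemma}\label{lem:monomial}
Let $g$ be an automorphism of $Z$ of finite order that fixes $z$. On the formal germ of $Z$ at $z$, the automorphism $g$ is conjugate to a monomial automorphism of $Z$.
\end{lemma}

\begin{proof}
Let $r$ be the order of $g$, and let $\gamma$ be an extension of $g^*$ to $R$ as above. Then $\gamma$ normalizes $T$, and $\gamma^r\in T$. The origin is the unique closed $T$-orbit of ${\rm Spec}\,R$ over $z$. So $\gamma$ preserves the ideal $\mm=(x_1,\dots,x_h)$. Let $\iota$ be a graded linear section of $\mm\to\mm/\mm^2$. Then $\frac1r\sum_{j=0}^{r-1}\gamma^j\iota\gamma^{-j}$ is a graded section commuting with $\gamma$. Let $W\subset\mm$ be its image.

The map $\gamma$ permutes the nonzero graded pieces of $W$. In each cycle, say of length $l$, pick one piece. On this piece $\gamma^l$ is diagonalizable, as its $r$-th power is a nonzero scalar. Take an eigenbasis, together with its images under $\gamma,\dots,\gamma^{l-1}$. Doing so for all cycles yields a homogeneous basis $y_1,\dots,y_h$ of $W$ with $\gamma(y_i)=c_iy_{\tau(i)}$, for a permutation $\tau$ and scalars $c_i\in\kk^*$. Since $W\simeq\mm/\mm^2$ as graded spaces, we may number this basis so that $\deg y_i=\deg x_i$.

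Define endomorphisms of $R$ by $\phi(x_i)=y_i$ and $\gamma'(x_i)=c_ix_{\tau(i)}$. Then $\phi\gamma'=\gamma\phi$. The automorphism $\gamma'$ acts on degrees as $\gamma$ does, so it restricts to a monomial automorphism of $R_0$. The map $\phi$ preserves degrees and is bijective on $\mm/\mm^2$, hence on each $R/\mm^k$. Therefore it induces an automorphism of $\varprojlim R_0/(\mm^k\cap R_0)=\widehat{\mathcal{O}}_{Z,z}$, which is the required conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $(X,B)$ be the log quotient of $Z$ by $G$, and put $a=\mld_x(X,B)\leq\frac12$. Suppose that $F$ attains the minimum in~\eqref{eq:mld}. Replacing $G$ by $I_F$ preserves $r_F$ and increases no ramification index, so it does not change $a$. Thus we may assume that $G$ is cyclic. By Lemma~\ref{lem:monomial}, we may then assume that $G$ acts by monomial automorphisms. Choose $F$ attaining the minimum for this action, and replace $G$ by $I_F$ once more. Now $G$ is generated by a monomial automorphism $g$ satisfying~\eqref{eq:inertia}.

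Define $v\in N_\qq$ by $\langle m,v\rangle=\ord_F(\chi^m)/r_F$. It lies in the interior of $\sigma$, because $F$ has center $z$. Choose a basis $m_1,\dots,m_n$ of $M$ such that $m_2,\dots,m_n$ is a basis of $v^\perp\cap M$. Put
\[
\Omega=\dlog\chi^{m_1}\wedge\dots\wedge\dlog\chi^{m_n},\qquad \ell=1+\ord_F(\Omega).
\]
By~\eqref{eq:pole}, we have $\ell\geq0$. For $k$ sufficiently divisible, the form $\chi^{k\psi}\Omega^{\otimes k}$ generates $\mathcal{O}_Z(kK_Z)$. Hence
\[
a=\frac{a_F(Z)}{r_F}=\langle\psi,v\rangle+\frac{\ell}{r_F}.
\]
As $g$ is monomial, $g^*\Omega=\pm\Omega$. So $\Omega^{\otimes2}$ is the pull-back of a rational bicanonical form on $X$. Its order along $F$, as a section of $2(K_{Y'}+F)$, is $2\ell$. By~\eqref{eq:rh}, this order is a multiple of $r_F$. But $\ell/r_F<a\leq\frac12$. We conclude that $\ell=0$ and $a=\langle\psi,v\rangle$.

Next, we show that $g$ lies in the torus. Since $\ell=0$, the residue of $\Omega$ along $F$ is nonzero. This residue is a constant multiple of $\dlog(\chi^{m_2}|_F)\wedge\dots\wedge\dlog(\chi^{m_n}|_F)$. Hence $\chi^{m_2}|_F,\dots,\chi^{m_n}|_F$ are algebraically independent. In particular, $1$ is the only character that restricts to a nonzero constant on $F$. For $m\in M$, the function $g^*\chi^m/\chi^m$ is a scalar multiple of a character, and by~\eqref{eq:inertia} it restricts to the constant $\ee(\langle m,v\rangle)$. Therefore
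\[
g^*\chi^m=\ee(\langle m,v\rangle)\chi^m\qquad\text{for all }m\in M.
\]

It follows that $\kk[X]$ is spanned by characters $\chi^m$ with $\langle m,v\rangle\in\zz$. Let $v'\in\zz v+N$ be an interior point of $\sigma$. Write $v'=cw$, where $c>0$ and $w\in N$ is primitive. The toric divisor $F_w$ has center $z$ and log discrepancy $\langle\psi,w\rangle$. Moreover, $c\ord_{F_w}$ is integer valued on $\kk(X)^*$. By~\eqref{eq:upper},
\begin{equation}\label{eq:toric}
a\leq\langle\psi,v'\rangle.
\end{equation}

We finish with Carath\'eodory's theorem, as in~\cite[Lemma 2.1]{Bor97}. Write $v=\sum_{i=1}^d\lambda_iu_i$, where $u_1,\dots,u_d$ are linearly independent primitive generators of rays of $\sigma$ and $\lambda\in\qq^d$ is positive. Then $1\leq d\leq n$ and $a=s(\lambda)$. Let $\lambda'\in\zz\lambda+\zz^d$ be positive. The vector $v'=\sum_i\lambda'_iu_i$ belongs to $\zz v+N$. It is an interior point of $\sigma$, because $v'-\epsilon v\in\sigma$ for small $\epsilon>0$. So~\eqref{eq:toric} gives $s(\lambda)\leq s(\lambda')$. Thus $\lambda$ is minimal, and $a\in\mathcal{Q}_d$ by Proposition~\ref{prop:age}. The remaining assertions follow from Theorem~\ref{thm:main}.
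\end{proof}

\end{document}
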